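# Compactness of weak square at singular cardinals of uncountable cofinality: the exact obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be a singular strong limit cardinal of cofinality $\lambda>\omega$, and suppose that $\square^*_\delta$ holds for stationarily many $\delta<\kappa$. Levine proved that $\square^*_\kappa$ follows if the product of the corresponding cardinals $\delta^+$ carries a good scale, and asked whether this extra hypothesis is automatic. We show that goodness is needed only at the single cofinality $\lambda^+$, and that this condition is necessary and sufficient. We then show that it is not automatic. Relative to a supercompact cardinal, it is consistent that GCH holds, $\square_\rho$ holds for every infinite $\rho<\aleph_{\omega_1}$, and $\square^*_{\aleph_{\omega_1}}$ fails. Thus there is no Silver theorem for squares, weak squares, or special Aronszajn trees.

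## 1. Introduction

### Previous results

Cummings, Foreman and Magidor [4] showed that $\square_{\aleph_\omega}$ can fail while every $\square_{\aleph_n}$ holds. Krueger [10] obtained such a model with no good scale on $\aleph_\omega$. Levine and Mildenberger [12] obtained one in which all scales on $\aleph_\omega$ are good and $\square^*_{\aleph_\omega}$ nevertheless fails.

At uncountable cofinality, the best result known to me is the following.

**Theorem (Levine [11]).** Suppose that $\kappa$ is a singular strong limit of cofinality $\lambda>\omega$, that $\square^*_\delta$ holds for all $\delta$ in a stationary set $S^*\subseteq\kappa$, and that $\prod_{\delta\in S^*}\delta^+$ carries a good scale. Then $\square^*_\kappa$ holds.

The scale hypothesis requires goodness at every cofinality between $\lambda$ and $\kappa$. Levine asks whether the other hypotheses already give a good pseudo-scale. As he notes, this is essentially Golshani's question [7] of whether there is a Silver theorem for special Aronszajn trees, because $\square^*_\rho$ is equivalent to the existence of a special $\rho^+$-Aronszajn tree (see [2]). Levine also mentions an unpublished note of Rinot building on [11], which I have not seen.

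### New results

We work under the following hypothesis.

> **(H)** $\kappa$ is a singular strong limit of cofinality $\lambda>\omega$. The sequence of cardinals $\langle\kappa_i:i<\lambda\rangle$ is increasing, continuous and cofinal in $\kappa$, with $\kappa_0>\lambda$. The set $S\subseteq\lambda$ is a stationary set of limit ordinals, and $\square^*_{\kappa_i}$ holds for all $i\in S$.

This is Levine's hypothesis with the scale assumption removed.

A *pseudo-scale* is a sequence $\vec f=\langle f_\alpha:\alpha<\kappa^+\rangle$ in $\prod_{i\in S}\kappa_i^+$ that is increasing in the order $<^*$ of eventual domination. An ordinal $\alpha<\kappa^+$ of cofinality greater than $\lambda$ is:

- *good* if there are a cofinal $A\subseteq\alpha$ and $m<\lambda$ such that $\langle f_\gamma(i):\gamma\in A\rangle$ is strictly increasing for all $i\in S\setminus m$;
- *exact* if $\vec f\restriction\alpha$ has an exact upper bound modulo some normal ideal on $S$, which may depend on $\alpha$.

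"Almost every point" means every point in some club of $\kappa^+$.

**Theorem A.** Assume (H). The following are equivalent.

- (a) $\square^*_\kappa$ holds.
- (b) The approachability property $\mathrm{AP}_\kappa$ holds.
- (c) $\kappa^+\cap\mathrm{cof}(\lambda^+)$ belongs to the approachability ideal $I[\kappa^+]$.
- (d) For some pseudo-scale, almost every point of cofinality $\lambda^+$ is good.
- (e) For some pseudo-scale, almost every point of cofinality $\lambda^+$ is exact.

The implication (d)$\Rightarrow$(a) strengthens Levine's theorem. The next theorem has no scale hypothesis at all. Say that a set $W\subseteq\rho^+$ of limit ordinals *carries a weak square* if there are clubs $C_\alpha\subseteq\alpha$ of order type $\operatorname{cf}\alpha$, for $\alpha\in W$, such that
$$|\{C_\alpha\cap\beta:\alpha\in W\}|\le\rho\qquad\text{for every }\beta<\rho^+ .$$

**Theorem B.** Assume (H), and let $\mu^*=\min\{2^\lambda,\lambda^{+3}\}$.

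1. The set of limit $\alpha<\kappa^+$ with $\operatorname{cf}\alpha\le\lambda$ or $\operatorname{cf}\alpha>\mu^*$ carries a weak square.
2. $\mathrm{Col}(\lambda,\mu^*)$ forces $\square^*_\kappa$.
3. If there is a $\lambda^+$-saturated normal ideal on $S$, then $\square^*_\kappa$ holds.

For example, if $\mathrm{NS}_{\omega_1}$ is saturated, then Levine's scale hypothesis can be dropped at every singular strong limit of cofinality $\omega_1$. In ZFC it cannot be dropped, even given GCH and full squares below $\kappa$.

**Theorem C.** Assume GCH. Let $\lambda$ be regular and uncountable, and let $\nu>\lambda$ be supercompact. There is a forcing extension, with no new sequences of ordinals of length less than $\lambda$, in which GCH holds and $\kappa=\lambda^{+\lambda}$ satisfies the following.

1. $\square_\rho$ holds for every cardinal $\rho$ with $\lambda\le\rho<\kappa$.
2. $(\kappa^+,\kappa)\twoheadrightarrow(\lambda^+,\lambda)$.
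3. Every $<^*$-increasing $\kappa^+$-sequence of functions from an unbounded subset of $\lambda$ into $\kappa$ has stationarily many non-good points of cofinality $\lambda^+$.
4. $\square^*_\kappa$ and $\mathrm{AP}_\kappa$ fail.

Taking $\lambda=\omega_1$, both square and weak square can fail for the first time at $\aleph_{\omega_1}$. In particular, $\aleph_{\omega_1+1}$ can be the least successor cardinal with no special Aronszajn tree. This answers Levine's question, and Golshani's question as described in [11], in the negative.

By Theorem B, in the model of Theorem C the limit ordinals of cofinality other than $\lambda^+$ carry a weak square. So $\lambda^+$ is exactly the cofinality at which a hypothesis is needed.

### Sources of the methods

Pulling squares back along a scale comes from [5], and the use of Fodor's lemma to count the resulting sets comes from [11]. The theory of exact upper bounds and approachability is Shelah's.

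Chang's conjecture at the successor of a singular goes back to Levinski, Magidor and Shelah [13]. Obtaining it from a collapse chosen by reflection follows Hayut [8] and Eskew–Hayut [6]. We also use square and threading forcings as in [3], and a concrete form of Laver's term forcing. The new point in Theorem C is that the collapse chosen by reflection also adds, and threads with small support, *names* for squares.

## 2. Preliminaries

Limit ordinals are nonzero, and $\operatorname{acc}C=\{\zeta:0<\zeta<\sup C,\ \sup(C\cap\zeta)=\zeta\}$.

A $\square^*_\rho$-sequence assigns to each limit $\xi<\rho^+$ a nonempty family $\mathcal C_\xi$ of at most $\rho$ clubs in $\xi$, each of order type at most $\rho$, such that $C\cap\zeta\in\mathcal C_\zeta$ whenever $C\in\mathcal C_\xi$ and $\zeta\in\operatorname{acc}C$. For $\square_\rho$, each $\mathcal C_\xi$ is a singleton.

A set $W\subseteq\kappa^+$ is in $I[\kappa^+]$ if there is a sequence $\langle x_\xi:\xi<\kappa^+\rangle$ of bounded subsets of $\kappa^+$ such that almost every $\alpha\in W$ has a cofinal subset $A$ of order type $\operatorname{cf}\alpha$ with $\{A\cap\beta:\beta<\alpha\}\subseteq\{x_\xi:\xi<\alpha\}$. The principle $\mathrm{AP}_\kappa$ says that $\kappa^+\in I[\kappa^+]$.

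If $W\subseteq\kappa^+$ carries a weak square, then $W\in I[\kappa^+]$. To see this, enumerate all the sets $C_\alpha\cap\beta$, and use the club of those $\gamma$ such that all of these sets with $\beta<\gamma$ are listed before stage $\gamma$.

The next lemma is folklore.

**Lemma 2.1.** For an uncountable cardinal $\rho$, the following are equivalent:

- (i) $\square^*_\rho$;
- (ii) the set of all limit ordinals below $\rho^+$ carries a weak square;
- (iii) some club $E\subseteq\rho^+$ of limit ordinals carries a weak square.

For (ii)$\Rightarrow$(i), it suffices that the clubs have order type at most $\rho$.

*Proof.* Assume (i). For each limit $\varepsilon\le\rho$ fix a club $D_\varepsilon\subseteq\varepsilon$ of order type $\operatorname{cf}\varepsilon$. Choose $B_\alpha\in\mathcal C_\alpha$ and put
$$C_\alpha=\{\gamma\in B_\alpha:\operatorname{ot}(B_\alpha\cap\gamma)\in D_{\operatorname{ot}B_\alpha}\}.$$
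The set $C_\alpha\cap\beta$ is determined by $\operatorname{ot}B_\alpha$ and $B_\alpha\cap\beta$. The latter is either finite, or the union of a finite set with a member of some $\mathcal C_\zeta$, $\zeta\le\beta$. This gives (ii), and (ii) trivially gives (iii).

Assume (iii). For limit $\alpha\notin E$ choose a club $C_\alpha$ of order type $\operatorname{cf}\alpha$ lying above $\sup(E\cap\alpha)$. For such $\alpha>\min(E\setminus\beta)$ we have $C_\alpha\cap\beta=\emptyset$. This gives (ii).

Assume (ii). Then $\mathcal C_\beta=\{C_\alpha\cap\beta:\alpha\ge\beta,\ \sup(C_\alpha\cap\beta)=\beta\}$ defines a $\square^*_\rho$-sequence. ∎

Ideals on $S$ are proper and contain the bounded sets. A normal ideal $I$ is therefore $\lambda$-complete. If $Y\notin I$, then $I\restriction Y=\{X\subseteq S:X\cap Y\in I\}$ is again normal.

A function $h$ is an *exact upper bound* (eub) of $\vec f\restriction\alpha$ modulo $I$ if $f_\gamma<_Ih$ for all $\gamma<\alpha$, and every $g<_Ih$ satisfies $g<_If_\gamma$ for some $\gamma<\alpha$. An eub modulo the bounded ideal is also an eub modulo any larger ideal: replace $g$ by $0$ wherever $g\ge h$. In particular, it is an eub modulo the nonstationary ideal on $S$.

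We use the following theorems of Shelah.

**Fact 2.2.** Let $\mu$ be regular, and let $\langle g_\xi:\xi<\mu\rangle$ be a $<^*$-increasing sequence of ordinal-valued functions on $S$. It has an eub modulo the bounded ideal in each of the following cases.

1. $\mu>2^\lambda$. ([9, Lemma 24.10].)
2. $\mu>\lambda^+$, and for every unbounded $X\subseteq\mu$ there are $X_0\subseteq X$ of order type $\lambda^+$ and $m<\lambda$ such that $\langle g_\xi(i):\xi\in X_0\rangle$ is strictly increasing for all $i\in S\setminus m$. ([1, Theorem 2.15].)
3. $\mu>\lambda^{+3}$, and every $\eta<\mu$ of cofinality $\lambda^{+3}$ has a club $E\subseteq\eta$ with $\sup_{\xi\in E}g_\xi<^*g_\eta$, where the supremum is pointwise. ([1, Lemma 2.19 and Theorem 2.15].)

The next two lemmas are standard. The first holds for any $<^*$-increasing sequence of functions on an unbounded subset of $\lambda$.

**Lemma 2.3.** If $\alpha$ is good and $X\subseteq\alpha$ is cofinal, then some subset of $X$ of order type $\operatorname{cf}\alpha$ witnesses that $\alpha$ is good.

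*Proof.* Let $A$ and $m$ witness goodness. Choose increasing cofinal sequences $a_\varepsilon\in A$ and $x_\varepsilon\in X$, for $\varepsilon<\operatorname{cf}\alpha$, with $a_\varepsilon<x_\varepsilon<a_{\varepsilon+1}$. Choose $m_\varepsilon\ge m$ beyond which $f_{a_\varepsilon}<f_{x_\varepsilon}<f_{a_{\varepsilon+1}}$ holds pointwise. Since $\operatorname{cf}\alpha>\lambda$, the value $m_\varepsilon$ is constant on an unbounded set. The corresponding $x_\varepsilon$ witness goodness. ∎

**Lemma 2.4.** Let $\vec f$ be a pseudo-scale.

1. Every good point is exact.
2. If $\operatorname{cf}\alpha>\lambda^+$ and the good points of cofinality $\lambda^+$ are stationary in $\alpha$, then $\alpha$ is exact.

*Proof.* (1) Let $A$ witness that $\alpha$ is good, and put $h=\sup_{\gamma\in A}f_\gamma$. This is an upper bound. If $g<^*h$, then for all large $i$ there is $\gamma_i\in A$ with $g(i)<f_{\gamma_i}(i)$. Any $\gamma\in A$ above all the $\gamma_i$ satisfies $g<^*f_\gamma$.

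(2) Restrict $\vec f$ to a cofinal subset of $\alpha$ of order type $\operatorname{cf}\alpha$. Every unbounded subset of that set accumulates at some good point of cofinality $\lambda^+$. By Lemma 2.3, Fact 2.2(2) applies. ∎

## 3. Exact points carry a weak square

Assume (H) throughout Sections 3 and 4. We do not construct coherent clubs directly. Instead we cover initial segments by small sets. This needs no continuity of the pseudo-scale, and it allows the ideal to vary from point to point.

**Proposition 3.1.** For every pseudo-scale $\vec f$, the set
$$W=\{\alpha<\kappa^+\text{ limit}:\ \operatorname{cf}\alpha\le\lambda\text{ or }\alpha\text{ is exact}\}$$
carries a weak square.

*Proof.* For $i\in S$, fix clubs $\langle C^i_\xi:\xi<\kappa_i^+\text{ limit}\rangle$ as in Lemma 2.1(ii). Since $\kappa_i$ is singular, $|C^i_\xi|<\kappa_i$. For each $\zeta<\kappa_i^+$, list the sets $C^i_\xi\cap\zeta$, possibly with repetitions, as $\langle c^i(\zeta,\eta):\eta<\kappa_i\rangle$.

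**Step 1: the covering families.** A *code* is a triple $(J,k,e)$, where $J$ is a normal ideal on $S$, $k<\lambda$, and $e:S\to\kappa_k$. Since $\kappa$ is a strong limit, there are at most $\kappa$ codes.

For $\beta<\kappa^+$ and a code $(J,k,e)$, let $X(\beta,J,k,e)$ be the set of $\gamma<\beta$ for which there is an ordinal-valued function $u$ on $S$ such that:

- for $J$-almost all $i\in S\setminus k$, the set $c^i(f_\beta(i),e(i))$ has size at most $\kappa_k$ and contains $u(i)$;
- $\gamma$ is the least ordinal with $u\le_Jf_\gamma$.

The ordinal $\gamma$ depends only on the class of $u$ modulo $J$, and the first clause allows at most $\kappa_k^\lambda$ classes. Hence $|X(\beta,J,k,e)|<\kappa$.

Let $\mathcal P_\beta$ consist of all subsets of $\beta$ of size less than $\lambda$, together with all subsets of the closures of the sets $X(\beta,J,k,e)$. Since $\kappa$ is a strong limit of cofinality $\lambda$, we have $|\mathcal P_\beta|\le\kappa$.

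It now suffices to find, for each $\alpha\in W$, a club $C_\alpha\subseteq\alpha$ of order type $\operatorname{cf}\alpha$ such that $C_\alpha\cap\beta\in\mathcal P_\beta$ for all $\beta<\alpha$. If $\operatorname{cf}\alpha\le\lambda$, any club of that order type works. So let $\alpha$ be exact, witnessed by a normal ideal $I$ and an eub $h$.

**Step 2: normalizing $h$.** Since $f_0<_Ih$, the function $h$ is positive $I$-almost everywhere.

Let $g(i)=h(i)-1$ where $h(i)$ is a successor, and $g(i)=0$ elsewhere. Then $g<_If_\gamma<_Ih$ for some $\gamma<\alpha$. So $h(i)$ is a limit ordinal almost everywhere.

Next let $g(i)=f_\alpha(i)$ where $f_\alpha(i)<h(i)$, and $g(i)=0$ elsewhere. Then $g<_If_\gamma<_If_\alpha$ for some $\gamma<\alpha$. So $h\le_If_\alpha$.

After changing $h$ on a set in $I$, we may therefore assume that every $h(i)$ is a limit ordinal below $\kappa_i^+$. Put $B_i=C^i_{h(i)}$.

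**Step 3: a cofinal set that can be read off the $B_i$.** For $\gamma<\alpha$, let $g_\gamma(i)=\min(B_i\setminus f_\gamma(i))$ if $f_\gamma(i)<h(i)$, and let $g_\gamma(i)=0$ otherwise. Then $g_\gamma<h$ pointwise, so there is $\gamma^*\in(\gamma,\alpha)$ with $g_\gamma<_If_{\gamma^*}$. Let $A$ be the set of ordinals below $\alpha$ of cofinality $\omega$ that are closed under $\gamma\mapsto\gamma^*$. This set is cofinal in $\alpha$.

For $\gamma\in A$, choose a sequence $\langle\gamma_n:n<\omega\rangle$ cofinal in $\gamma$ with $\gamma_n^*\le\gamma_{n+1}$, and put $u_\gamma=\sup_nf_{\gamma_n}$. By countable completeness, $I$-almost every $i$ satisfies
$$f_{\gamma_n}(i)\le g_{\gamma_n}(i)<f_{\gamma_{n+1}}(i)<f_\gamma(i)<h(i)\qquad\text{for all }n.$$
For such $i$ we have $f_{\gamma_n}(i)<u_\gamma(i)\le f_\gamma(i)$ for all $n$. We also have $u_\gamma(i)\in B_i$, because $B_i$ is closed in $h(i)$. Consequently:

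$(*)$ For every proper ideal $J\supseteq I$, the least $\gamma'$ with $u_\gamma\le_Jf_{\gamma'}$ is $\gamma$.

**Step 4: covering the initial segments.** Fix $\beta<\alpha$. For $i\in S$ choose $\eta(i)<\kappa_i$ with
$$B_i\cap f_\beta(i)=c^i(f_\beta(i),\eta(i)).$$
Since $\kappa_i=\sup_{k<i}\kappa_k$, there is $k(i)<i$ such that both $\eta(i)$ and $|B_i|$ are below $\kappa_{k(i)}$. By normality, $k(i)$ has a constant value $k$ on some $Y\notin I$. Let $J=I\restriction Y$, and let $e$ equal $\eta$ on $Y$ and $0$ elsewhere.

If $\gamma\in A\cap\beta$, then $u_\gamma(i)\in B_i\cap f_\beta(i)$ for $I$-almost all $i$. Together with $(*)$, this gives
$$A\cap\beta\subseteq X(\beta,J,k,e).$$

Let $C_\alpha$ be the closure in $\alpha$ of a cofinal subset of $A$ of order type $\operatorname{cf}\alpha$. For every $\beta<\alpha$, the set $C_\alpha\cap\beta$ lies in the closure of $A\cap\beta$, so it belongs to $\mathcal P_\beta$. ∎

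## 4. Proofs of Theorems A and B

Any family $\{g_\xi:\xi<\kappa\}\subseteq\prod_{i\in S}\kappa_i^+$ has a $<^*$-upper bound in the product, namely $i\mapsto\sup_{\xi<\kappa_i}(g_\xi(i)+1)$. So we can build pseudo-scales by recursion, dominating $\kappa$ many prescribed functions at each step.

### Proof of Theorem A

Sets carrying a weak square lie in $I[\kappa^+]$. Hence (a)$\Rightarrow$(b) follows from Lemma 2.1, and (e)$\Rightarrow$(c) follows from Proposition 3.1. The implication (b)$\Rightarrow$(c) is trivial, and (d)$\Rightarrow$(e) is Lemma 2.4(1). Two implications remain.

**(c)$\Rightarrow$(d).** This is Shelah's argument that approachable points are good. Let $\langle x_\xi:\xi<\kappa^+\rangle$ witness (c). Build a pseudo-scale such that $\sup_{\gamma\in x_\xi}f_\gamma<^*f_\beta$ whenever $\xi<\beta$, $x_\xi\subseteq\beta$ and $|x_\xi|\le\lambda$.

Suppose that $\operatorname{cf}\alpha=\lambda^+$ and that $A$ witnesses the approachability of $\alpha$. We choose an increasing sequence $\langle\beta_\varepsilon:\varepsilon<\lambda^+\rangle$ in $A$. At stage $\varepsilon$, the earlier terms lie in a proper initial segment of $A$, which equals $x_\xi$ for some $\xi<\alpha$. Take $\beta_\varepsilon\in A$ above $\xi$ and above $\sup x_\xi$. There is then $m_\varepsilon<\lambda$ such that
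$$f_{\beta_{\varepsilon'}}(i)<f_{\beta_\varepsilon}(i)\qquad\text{for all }\varepsilon'<\varepsilon\text{ and all }i\in S\setminus m_\varepsilon .$$
The value $m_\varepsilon$ is constant on an unbounded subset of $\lambda^+$, so $\alpha$ is good.

**(d)$\Rightarrow$(a).** Let $D$ be a club all of whose points of cofinality $\lambda^+$ are good. By Lemma 2.4, every $\alpha\in\operatorname{acc}D$ of cofinality greater than $\lambda$ is exact. By Proposition 3.1, the club $\operatorname{acc}D$ carries a weak square. Lemma 2.1 gives $\square^*_\kappa$. ∎

### Proof of Theorem B

(1) For each $\beta<\kappa^+$ of cofinality $\lambda^{+3}$, fix a club $E_\beta\subseteq\beta$ of that order type. Each $\kappa_i$ with $i\in S$ is a limit cardinal above $\lambda$, and so exceeds $\lambda^{+3}$. We can therefore build a pseudo-scale with $\sup_{\gamma\in E_\beta}f_\gamma<^*f_\beta$ for all such $\beta$.

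Suppose that $\mu=\operatorname{cf}\alpha>\mu^*$. Let $\langle\alpha_\xi:\xi<\mu\rangle$ be increasing, continuous and cofinal in $\alpha$, and put $g_\xi=f_{\alpha_\xi}$. If $\mu>2^\lambda$, Fact 2.2(1) applies. Otherwise $\mu>\lambda^{+3}$, and Fact 2.2(3) applies, using the club $\{\xi<\eta:\alpha_\xi\in E_{\alpha_\eta}\}$ at each $\eta$ of cofinality $\lambda^{+3}$. In both cases $\alpha$ is exact. Now apply Proposition 3.1.

(2) The collapse has size less than $\kappa$ and adds no sequences of ordinals of length less than $\lambda$. Keep the clubs given by (1). In the extension, each remaining limit $\alpha<\kappa^+$ has cofinality $\lambda$; choose a club in it of order type $\lambda$. Its intersection with any $\beta<\alpha$ lies in $([\beta]^{<\lambda})^V$, which has size at most $\kappa$. All the clubs have order type at most $\kappa$, so Lemma 2.1 gives $\square^*_\kappa$.

(3) Let $I$ be such an ideal, let $\vec f$ be any pseudo-scale, and let $\operatorname{cf}\alpha>\lambda$. The forcing $\mathcal P(S)/I$ is $\lambda^+$-cc, and its generic ultrapower is well-founded [9, Chapter 22]. So there are $Z\notin I$ and an ordinal-valued function $h\in V$ such that
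$$Z\Vdash[h]=\sup_{\gamma<\alpha}[f_\gamma].$$
Put $J=I\restriction Z$. Then $f_\gamma<_Jh$ for all $\gamma<\alpha$. If $g<_Jh$, then $Z$ forces that $[g]<[f_\gamma]$ for some $\gamma<\alpha$. By the chain condition and $\operatorname{cf}\alpha>\lambda$, a single $\gamma$ is forced by $Z$ to work, and then $g<_Jf_\gamma$.

Thus every point of cofinality greater than $\lambda$ is exact. Apply Proposition 3.1 and Lemma 2.1. ∎

## 5. Proof of Theorem C

Fix a regular uncountable $\lambda$. We obtain Chang's conjecture in the following form.

> **(CC)** For every $F:\lambda\times[\kappa^+]^{<\omega}\to\kappa$ there is $A\subseteq\kappa^+$ of size $\lambda^+$ such that $F$ takes at most $\lambda$ values on $\lambda\times[A]^{<\omega}$.

We recall strategic closure. In the game of length $\varepsilon$ on a poset, Odd and Even build a decreasing sequence indexed by $\varepsilon$. Even plays at even stages, including limits, and starts with the trivial condition. The poset is *$\varepsilon$-strategically closed* if Even has a strategy that always lets her move. This property is preserved by full-support products. For a cardinal $\rho$, a $(\rho+1)$-strategically closed poset adds no $\rho$-sequences of ordinals.

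### 5.1 Adding names for squares

Let $\rho$ be an uncountable cardinal. A *$\rho$-segment* is a sequence $s=\langle s(\xi):\xi\le\gamma,\ \xi\text{ limit}\rangle$, where $\gamma=\operatorname{top}s$ is zero or a limit ordinal, such that:

- $s(\xi)$ is a club in $\xi$ of order type at most $\rho$;
- $s(\xi)\cap\zeta=s(\zeta)$ for all $\zeta\in\operatorname{acc}s(\xi)$.

Jensen's poset $\mathbb S_\rho$ consists of the $\rho$-segments with top below $\rho^+$, ordered by end-extension.

Let $P$ be a poset of size at most $\rho$. For a set $x\subseteq\mathrm{Ord}\times P$ and a generic $G\subseteq P$, write
$$x^G=\{\zeta:\exists p\in G\ (\zeta,p)\in x\}.$$
Let $\mathbb A_\rho(P)$ consist of the sequences $a=\langle a(\xi):\xi\le\gamma,\ \xi\text{ limit}\rangle$, with $\gamma=\operatorname{top}a<\rho^+$ zero or a limit, such that $a(\xi)\subseteq\xi\times P$ and $P$ forces that $a^{\dot G}=\langle a(\xi)^{\dot G}\rangle_\xi$ is a $\rho$-segment. The order is literal end-extension. For trivial $P$, this poset is isomorphic to $\mathbb S_\rho$.

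To *append* a ground-model set $c$ at $\xi$ means to set $a(\xi)=c\times P$. Note that $(c\times P)^G=c$.

**Lemma 5.1.** The poset $\mathbb A_\rho(P)$ has size at most $2^\rho$ and is $(\rho+1)$-strategically closed. If $\gamma$ is a limit ordinal with $\operatorname{top}a\le\gamma<\rho^+$, then $a$ has an extension with top $\gamma$.

*Proof.* The size bound is immediate. Write $\gamma_\eta$ for the top of the move at stage $\eta$. Even plays as follows.

- At a successor stage, if the current top is $\gamma$, she appends $\{\gamma+n:0<n<\omega\}$ at $\gamma+\omega$.
- At a limit stage $\eta\le\rho$, she takes the union of the earlier moves and appends $\{\gamma_\zeta:\zeta<\eta\text{ even}\}$ at $\gamma_\eta=\sup_{\zeta<\eta}\gamma_\zeta<\rho^+$.

The set appended at a limit stage is a club of order type at most $\rho$. Its accumulation points are the $\gamma_\zeta$ for limit $\zeta<\eta$, and at those she appended the corresponding initial segments. So the move is a condition.

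We prove the last assertion by induction on $\gamma$. Conditions can be truncated, so it suffices to reach a top at least $\gamma$. The step from $\gamma'$ to $\gamma'+\omega$ is Even's successor move. If $\gamma$ is a limit of limit ordinals, let Odd start with $a$ and use the induction hypothesis to pass a cofinal sequence in $\gamma$ of length $\operatorname{cf}\gamma\le\rho$. Even's move at stage $\operatorname{cf}\gamma$ then has top at least $\gamma$. ∎

In particular, under GCH the poset $\mathbb S_\rho$ has size $\rho^+$ and adds no $\rho$-sequences. It therefore preserves cofinalities and GCH, and it forces $\square_\rho$.

For regular $\sigma>\lambda$ and $|P|\le\sigma$, define the full-support products
$$\mathbb A(P,\sigma)=\prod_{i<\lambda}\mathbb A_{\sigma^{+i}}(P),\qquad \mathbb S(\sigma)=\prod_{i<\lambda}\mathbb S_{\sigma^{+i}} .$$
For $a\in\mathbb A(P,\sigma)$, define $a^G$ coordinatewise.

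**Lemma 5.2.** Under GCH, these products add no $\sigma$-sequences of ordinals and preserve cofinalities and GCH. Moreover, $\mathbb S(\sigma)$ forces $\square_\rho$ for all cardinals $\rho\in[\sigma,\sigma^{+\lambda})$.

*Proof.* Put $\chi=\sigma^{+\lambda}$. The product is $(\sigma+1)$-strategically closed and has size at most $\chi^\lambda=\chi^+$.

Let $\rho\in[\sigma,\chi)$ be regular, so that $\rho=\sigma$ or $\rho$ is a successor cardinal. The coordinates with $\sigma^{+i}\ge\rho$ form a $(\rho+1)$-strategically closed factor, and the other coordinates form a factor of size at most $\rho$. Forcing with the factors in this order shows that ordinals of cofinality greater than $\rho$ keep cofinality greater than $\rho$, and that $2^\rho=\rho^+$ is preserved. With the $\chi^{++}$-cc, it follows that all cofinalities are preserved.

A singular $\rho\in(\sigma,\chi]$ remains a strong limit and has cofinality at most $\lambda$. No $\lambda$-sequences are added, so $2^\rho=\rho^{\operatorname{cf}\rho}=\rho^+$. Above $\chi$, GCH follows by counting names. The last assertion follows from Lemma 5.1 by density. ∎

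### 5.2 A collapse that threads the names

The next lemma uses supports of size less than $\lambda$ for the threads. This keeps the threading forcing small enough to preserve the successor of the singular cardinal.

**Lemma 5.3.** Assume GCH. Let $\delta>\lambda$ be inaccessible, let $\bar P$ be a poset on $\delta$, and put $\bar\kappa=\delta^{+\lambda}$ and $\bar{\mathbb A}=\mathbb A(\bar P,\delta)$. There is a poset $Q$ of size at most $\bar\kappa^+$ that adds no sequences of ordinals of length less than $\lambda$, forces GCH and $\lambda^+=(\bar\kappa^+)^V$, and adds the following objects:

1. a $V$-generic filter $K\subseteq\bar{\mathbb A}$;
2. for each $i<\lambda$, a family $\mathcal T_i$ of ground-model sets of ordinals, each of order type less than $\lambda$, such that
   - $\mathcal T_i$ is linearly ordered by end-extension,
   - $\{\sup c:c\in\mathcal T_i\}$ is cofinal in $(\delta^{+i+1})^V$,
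   - for each $c\in\mathcal T_i$ there is $a\in K$ with $a(i)(\sup c)=c\times\bar P$.

*Proof.* Let $K\subseteq\bar{\mathbb A}$ be generic. In $V[K]$, let $\mathbb T$ consist of the functions $t$ with $\operatorname{dom}t\in[\lambda]^{<\lambda}$ such that each $t(i)$ is either empty, or a set $c$ of order type less than $\lambda$ with $a(i)(\sup c)=c\times\bar P$ for some $a\in K$. A stronger condition may enlarge the domain and end-extend the values.

By Lemma 5.2, $\mathbb T\subseteq V$ and $|\mathbb T|\le\bar\kappa^{<\lambda}=\bar\kappa$. Let $Q_0$ be the set of pairs $(a,t)\in V$ of this form in which $a$ itself is the witness for every nonempty $t(i)$. By first deciding $t$ and then raising the tops of $a$, we see that $Q_0$ is dense in $\bar{\mathbb A}*\dot{\mathbb T}$.

Given $(a,t)\in Q_0$ and $i\in\operatorname{dom}t$, let $\gamma=\operatorname{top}a(i)$ and
$$c=t(i)\cup\{\sup t(i)\}\cup\{\gamma+n:0<n<\omega\}.$$
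The *threading step at $i$* appends $c$ to $a(i)$ at $\gamma+\omega$ and replaces $t(i)$ by $c$. The order type of $c$ is less than $\lambda$. If $t(i)$ is empty, then so is $\operatorname{acc}c$. Otherwise $\operatorname{acc}c=\operatorname{acc}t(i)\cup\{\sup t(i)\}$, and coherence at these points is forced because $a(i)(\sup t(i))=t(i)\times\bar P$. So the step produces a stronger condition in $Q_0$.

**Claim.** $Q_0$ is $\lambda$-strategically closed.

At a successor stage, Even performs the threading step at every $i$ in the current domain of $t$. At every other coordinate she makes the successor move of Lemma 5.1.

At a limit stage $\eta<\lambda$, let $d$ be the union of the earlier domains. Since $\lambda$ is regular, $|d|<\lambda$. At a coordinate $i\notin d$ she has followed the strategy of Lemma 5.1 throughout, so she makes its limit move. At a coordinate $i\in d$, let $c$ be the union of the earlier values $t(i)$. Because of her threading steps, $c$ is a club in the supremum of the earlier tops at coordinate $i$. Its order type is less than $\lambda$. Each of its accumulation points is an accumulation point of an earlier $t(i)$, so coherence is forced there. She takes the union of the earlier sequences at coordinate $i$, appends $c$, and sets $t(i)=c$. This proves the claim.

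Let $Q=Q_0\times\mathrm{Col}(\lambda,\bar\kappa)$. By the claim, $Q_0$ adds no sequences of length less than $\lambda$. The collapse is therefore still $\lambda$-closed after forcing with $Q_0$, and $Q$ adds no such sequences either.

The model $V[K]$ satisfies GCH and has the same cardinals as $V$. Over $V[K]$, the remaining forcing $\mathbb T\times\mathrm{Col}(\lambda,\bar\kappa)$ has size $\bar\kappa$ and collapses $\bar\kappa$ to $\lambda$. So $Q$ forces $\lambda^+=(\bar\kappa^+)^V$, and it forces GCH by counting names.

Finally, let $\mathcal T_i$ be the set of nonempty values $t(i)$ for $t$ in the $\mathbb T$-generic filter. Given a condition, we can put $i$ into the domain of $t$, raise the top of $a(i)$ arbitrarily high below $\delta^{+i+1}$, and perform the threading step. So the suprema of the members of $\mathcal T_i$ are cofinal by density. The other requirements hold by definition. ∎

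### 5.3 The forcing

Assume GCH, let $\nu>\lambda$ be supercompact, and put $\kappa=\nu^{+\lambda}$.

Call a poset $Q\in V_\nu$ *suitable* if it forces GCH and adds no sequences of ordinals of length less than $\lambda$. For suitable $Q$, let $\dot R$ be a $Q$-name for
$$\mathrm{Col}(\lambda^+,{<}\nu)*(\dot{\mathbb S}_{\lambda^+}\times\dot{\mathbb S}_\lambda),$$
where $\lambda^+$ is computed in $V^Q$. The poset $\mathbb S_\lambda$ is unchanged by forcing with $\mathbb S_{\lambda^+}$. So, by the remark after Lemma 5.1, $R$ adds no $\lambda$-sequences over $V^Q$, and it forces GCH, $\nu=\lambda^{++}$, $\square_\lambda$ and $\square_{\lambda^+}$.

The iteration $Q*\mathrm{Col}(\lambda^+,{<}\nu)$ is $\nu$-cc and has size $\nu$, and conditions in the last factor are coded by bounded subsets of $\nu$. Using nice names, we may therefore take $Q*\dot R$ to have size $\nu$.

Let $P$ be the lottery sum of the posets $Q*\dot R$ over all suitable $Q$, that is, their disjoint union with a new largest element. A generic filter for $P$ chooses one summand and is generic for it. Since $|P|=\nu$, we may assume that the underlying set of $P$ is $\nu$.

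Let $\dot{\mathbb S}$ be a $P$-name for $\mathbb S(\nu)$ as computed in $V^P$. By Lemma 5.2, $P*\dot{\mathbb S}$ adds no sequences of ordinals of length less than $\lambda$ and preserves all cardinals $\ge\nu$. It forces GCH, $\kappa=\lambda^{+\lambda}$, and clause (1) of Theorem C. We will show that some condition forces (CC).

Put $\mathbb A=\mathbb A(P,\nu)$. For each $a\in\mathbb A$, the poset $P$ forces $a^{\dot G}\in\dot{\mathbb S}$.

**Lemma 5.4.** Let $\tau$ be a $P*\dot{\mathbb S}$-name for an ordinal. The set of $a\in\mathbb A$ such that $(p,a^{\dot G})$ decides $\tau$ for densely many $p\in P$ is dense in $\mathbb A$.

*Proof.* Let $a\in\mathbb A$. By the maximal principle, there is a name $\dot s$ that is forced by $P$ to extend $a^{\dot G}$ and to decide $\tau$. Since $|P|=\nu$, there are limit ordinals $\gamma_i<\nu^{+i+1}$, chosen in $V$, such that $P$ forces $\operatorname{top}\dot s(i)\le\gamma_i$ for all $i<\lambda$. By Lemma 5.1 in $V^P$, we may assume that equality is forced.

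Extend each $a(i)$ to a sequence $b(i)$ with top $\gamma_i$ by setting
$$b(i)(\xi)=\{(\zeta,p)\in\xi\times P:\ p\Vdash\zeta\in\dot s(i)(\xi)\}$$
for limit $\xi$ with $\operatorname{top}a(i)<\xi\le\gamma_i$. Then $P$ forces $b^{\dot G}=\dot s$. So $b\in\mathbb A$, $b\le a$, and $b$ is as required. ∎

**Proposition 5.5.** Some condition in $P*\dot{\mathbb S}$ forces (CC).

*Proof.* Suppose not. Then there is a name $\dot F$ that the trivial condition forces to be a counterexample to (CC). For $x\in\lambda\times[\kappa^+]^{<\omega}$, let $D_x\subseteq\mathbb A$ be the dense set given by Lemma 5.4 for $\dot F(x)$. For $a\in\mathbb A$, put
$$v_{a,x}=\{(\zeta,p)\in\kappa\times P:\ (p,a^{\dot G})\Vdash\dot F(x)=\zeta\}.$$

**Step 1: reflection.** Let $\theta$ be a sufficiently large limit ordinal. By Magidor's characterization of supercompactness [14], there are $\bar\theta<\nu$ and an elementary embedding $j:V_{\bar\theta}\to V_\theta$, with critical point $\delta$ and $j(\delta)=\nu$, whose range contains
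$$\lambda,\quad P,\quad\mathbb A,\quad\langle D_x\rangle_x,\quad\langle v_{a,x}\rangle_{a,x}.$$
(To obtain $j$, reflect the restriction to $V_\theta$ of a $|V_\theta|$-supercompactness embedding.)

The cardinal $\delta$ is inaccessible. Since $\lambda<j(\delta)$ lies in the range of $j$, we have $\lambda<\delta$. Put $\bar P=j^{-1}(P)$ and $\bar\kappa=\delta^{+\lambda}$. Since $V_{\bar\theta}$ computes power sets correctly, $j(\delta^{+i})=\nu^{+i}$ for all $i\le\lambda+1$, and
$$j^{-1}(\mathbb A)=\mathbb A(\bar P,\delta)=:\bar{\mathbb A}.$$
In the rest of the proof, $\delta^{+i}$ and $\bar\kappa^+$ denote the cardinals of $V$.

Let $Q$ be given by Lemma 5.3 for $\delta$ and $\bar P$. We may take $Q\in V_\nu$, so $Q$ is suitable. Let $G\subseteq P$ be generic and choose the summand $Q*\dot R$. Then $V[G]$ contains $K$ and $\langle\mathcal T_i:i<\lambda\rangle$ as in Lemma 5.3, and
$$(\lambda^+)^{V[G]}=\bar\kappa^+ .$$

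**Step 2: a master condition.** Work in $V[G]$, and note that $j\in V$. We find $s^*\in\mathbb S(\nu)$ below $j(a)^G$ for every $a\in K$.

Fix $i<\lambda$ and put $\eta_i=\sup j[\delta^{+i+1}]$. Since $\delta^{+i+1}<\nu$, we have $\eta_i<\nu^{+i+1}$. The segments $j(a)(i)^G$, for $a\in K$, are linearly ordered by end-extension, and their tops are cofinal in $\eta_i$. Their union $s_i$ is a coherent sequence of clubs indexed by the limit ordinals below $\eta_i$.

If $c\in\mathcal T_i$, then $a(i)(\sup c)=c\times\bar P$ for some $a\in K$. Applying $j$ and evaluating by $G$ gives
$$s_i(\sup j(c))=(j(c)\times P)^G=j(c).$$
The sets $j(c)$, for $c\in\mathcal T_i$, have order type less than $\lambda$ and are linearly ordered by end-extension. Their suprema are cofinal in $\eta_i$. Hence
$$C_i=\bigcup_{c\in\mathcal T_i}j(c)$$
is a club in $\eta_i$ of order type at most $\lambda$. Every $\zeta\in\operatorname{acc}C_i$ lies in $\operatorname{acc}j(c)$ for some $c\in\mathcal T_i$, so $C_i\cap\zeta=s_i(\zeta)$.

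Placing $C_i$ on top of $s_i$ therefore gives a condition $s^*(i)\in\mathbb S_{\nu^{+i}}$. Then $s^*=\langle s^*(i):i<\lambda\rangle$ is as required.

**Step 3: counting values.** Let $H\subseteq\mathbb S(\nu)$ be generic over $V[G]$ with $s^*\in H$, and let $F$ be the interpretation of $\dot F$. Put $A=j[\bar\kappa^+]\subseteq\kappa^+$. In $V[G][H]$ we have $|A|=\lambda^+$ and $|\bar\kappa|=\lambda$.

Let $x\in\lambda\times[A]^{<\omega}$. Then $x$ is in the range of $j$, so $D_x=j(\bar D)$ for some dense $\bar D\subseteq\bar{\mathbb A}$ in $V$. Pick $a\in K\cap\bar D$. Since $j(a)\in D_x$, there is $p\in G$ such that $(p,j(a)^{\dot G})$ decides $\dot F(x)$. Since $j(a)^G\in H$, it follows that
$$(v_{j(a),x})^G=\{F(x)\}.$$

Choose $k<\lambda$ with $F(x)<\nu^{+k}$. The set $v_{j(a),x}\cap(\nu^{+k}\times P)$ is in the range of $j$, so it equals $j(r)$ for some $r\subseteq\delta^{+k}\times\bar P$ in $V$. Thus $\{F(x)\}=j(r)^G$ for some $r$ in
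$$\bigcup_{k<\lambda}\mathcal P(\delta^{+k}\times\bar P)^V .$$
This set has size $\bar\kappa$ in $V$, and hence size $\lambda$ in $V[G][H]$. So $F$ takes at most $\lambda$ values on $\lambda\times[A]^{<\omega}$, contradicting the choice of $\dot F$. ∎

### 5.4 Completion of the proof

Force with $P*\dot{\mathbb S}$ below a condition given by Proposition 5.5, and work in the extension. We have already verified GCH and clause (1).

**Clause (2).** Consider any algebra on $\kappa^+$ with at most $\lambda$ finitary operations. List its terms as $\langle t_\varepsilon:\varepsilon<\lambda\rangle$, allowing permuted and repeated variables. Let $F(\varepsilon,u)$ be the value of $t_\varepsilon$ at the increasing enumeration of $u$, if this value is defined and below $\kappa$, and let it be $0$ otherwise. If $A$ is given by (CC), then the subalgebra $X$ generated by $A$ satisfies
$$|X|=\lambda^+\quad\text{and}\quad|X\cap\kappa|\le\lambda .$$
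Applying this to Skolem functions, together with constants for the ordinals below $\lambda$, gives $(\kappa^+,\kappa)\twoheadrightarrow(\lambda^+,\lambda)$.

**Clause (3).** Let $\langle f_\beta:\beta<\kappa^+\rangle$ be such a sequence, and let $D\subseteq\kappa^+$ be a club. Fix injections $e_\beta:\beta\to\kappa$ for $\beta<\kappa^+$. Take $X$ as above, closed under the following operations:

- $(\beta,\gamma)\mapsto e_\beta(\gamma)$, for $\gamma<\beta$;
- $\beta\mapsto\min(D\setminus(\beta+1))$;
- $\beta\mapsto f_\beta(i)$, one operation for each $i$ in the common domain.

For $\beta\in X$ we have $|X\cap\beta|\le|X\cap\kappa|\le\lambda$, so $X$ has order type $\lambda^+$. Hence $\alpha=\sup X$ lies in $D$ and has cofinality $\lambda^+$. If $\alpha$ were good, Lemma 2.3 would give an $i$ such that $\{f_\beta(i):\beta\in X\}$ has size $\lambda^+$. But this set is contained in $X\cap\kappa$. So $\alpha$ is not good.

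**Clause (4).** Hypothesis (H) holds with $\kappa_i=\nu^{+i}$ and $S$ the set of limit ordinals below $\lambda$. By clause (3), condition (d) of Theorem A fails. Hence $\square^*_\kappa$ and $\mathrm{AP}_\kappa$ both fail. ∎
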